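\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}
\newcommand{\done}{\hfill\qedsymbol\par\medskip}

\begin{document}

\title{A sharp form of the Grinberg -- Kazhdan formal arc theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix a field $k$, a $k$-scheme $X$ of finite type, and an arc
$\gamma_0:\Spec k[[t]]\to X$ which sends the generic point to the smooth
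locus of $X$. The module $\gamma_0^*\Omega_X$ is the sum of a free module
of rank $n$ and a torsion module of length $e$. So $n$ is the dimension of
the component of $X$ containing the arc, which we assume to be positive,
and $e$ is the order along $\gamma_0$ of the Jacobian ideal
${\rm Fitt}_n\,\Omega_X$. One has $e=0$ if and only if $X$ is smooth at
$\gamma_0(0)$.

Write $\cL(X)$ for the scheme of arcs, $S_s$ for the formal neighborhood of
a $k$-point $s$ of a scheme $S$, and $D^r$, $0\le r\le\infty$, for the
product of $r$ copies of $D=\Spf k[[t]]$. By the theorem of Grinberg and
Kazhdan \cite{GK}, extended to all fields by Drinfeld \cite{Dr}, one has
$$\cL(X)_{\gamma_0}\simeq D^\infty\times Y_y$$
for some $k$-scheme $Y$ of finite type and some $y\in Y(k)$. We call any
such $Y_y$ a {\it model} of $\gamma_0$, and we ask how small a model can be
made. For varieties over a perfect field, Chiu, de Fernex and Docampo
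\cite{CFD} showed that the construction of \cite{Dr} gives a model of
embedding dimension $2ne$ and of dimension between $(2n-1)e$ and $2ne$.
Smaller models have been computed in special cases (see, e.g., \cite{BS3}),
but to my knowledge $2ne$ is the best general bound so far.

Let $p$ be the characteristic of $k$ if it is positive, and let $p=\infty$
otherwise. Put
$$N=ne-1\ \mbox{ if $e\ne0$ in $k$},\qquad
  N=ne\ \mbox{ if $e=0$ in $k$}.$$

\begin{thm}\label{main}
The arc $\gamma_0$ has a model $Y_y$ with the following properties.

{\rm (i)} $Y$ is defined by at most $e$ equations in an affine space of
dimension at most~$N$.

{\rm (ii)} If $k$ is perfect and $n\ge2$, then $\dim Y_y\le N-\min(e,p)$.
\end{thm}

So in characteristic $0$, for $n\ge 2$ and $e\ge1$, one needs at most
$ne-1$ variables and $e$ equations, and the dimension is at most
$(n-1)e-1$. Statement (ii) is the harder one. It is not a formal
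consequence of (i), which does not say that the equations form a regular
sequence.

The example below shows that (i) is optimal for every field, every $n\ge2$
and every $e$. It also shows that (ii) is optimal whenever $e\le p$, in
particular in characteristic $0$. I do not know the optimal bound in (ii)
for $e>p$, and no optimality is claimed for curves.

One would also like to replace formal neighborhoods by henselizations.
Ng\^o \cite{Ng} gave reasons to expect that this is impossible in general.
In fact it is impossible at every arc through a singular point.

\begin{prop}\label{hens}
If $e>0$, there is no $k$-scheme $S$ admitting formally smooth morphisms to
$\cL(X)$ and to a $k$-scheme of finite type, and having a $k$-point over
$\gamma_0$. In particular, the henselization of $\cL(X)$ at $\gamma_0$ is
not a henselization of $\BA^\infty\times Y$ with $Y$ of finite type.
\end{prop}

\head{Conventions.}
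As in \cite{Dr}, {\it test-rings} are the local $k$-algebras $(A,\fm)$ with
$A/\fm=k$ and $\fm$ nilpotent. A {\it germ} is a functor on test-rings of
the form $M(A)=\varinjlim\Hom(R_j,A)$, where the $R_j$ are countably
generated test-rings and $R_j=R_{j+1}/\fm^j$. Our formal neighborhoods are
germs, and so are the fibers of morphisms of germs. The tangent space
$TM=M(k[\epsilon]/\epsilon^2)$ is a product of copies of $k$ and carries
the product topology. For such a space $V\simeq k^r$ we let
$\hat V\simeq D^r$ be its formal completion at $0$. If $I\subset\fm$ is an
ideal with $\fm I=0$, then the nonempty fibers of $M(A)\to M(A/I)$ are
torsors under $M(k\oplus I)$, functorially in $M$.

A germ $M$ with $r=\dim TM<\infty$ is called {\it Noetherian}. It is a
closed formal subscheme of $D^r$. Its {\it number of equations} is the
minimal number of generators of its ideal in $D^r$, and its
{\it codimension} is $r-\dim M$.

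\head{Remark.}
Two models of $\gamma_0$ become isomorphic after multiplication by suitable
finite powers of $D$ (see \cite{BNS} or Lemma~\ref{cancel} below). So all
models have the same number of equations and the same codimension, which we
denote by $c$. A model of least embedding dimension therefore has the least
dimension as well.

\head{Example.}
Let $n\ge2$ and $e\ge1$, and choose $d>e$ with $d\ne0$ in $k$. Let $X$ be
the hypersurface
$$xy=z_1^d+\dots+z_{n-1}^d,$$
which has an isolated singularity, and let $\gamma_0$ be the arc $x=t^e$,
$y=z_i=0$. Its invariants are $n$ and $e$. {\it Every model of $\gamma_0$
needs $e$ equations, has embedding dimension at least $N$, and has
dimension at least $N-e$.}

By Weierstrass preparation, a deformation of $t^e$ is uniquely a product of
a unit and a monic polynomial $q\equiv t^e$ mod $\fm$. The series $y$
exists if and only if $q$ divides $\sum z_i^d$, and then it is unique.
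Dividing the $z_i$ by $q$ we get a model $Y_{y_0}$, where
$Y\subset\BA^{ne}$ is the scheme of collections of polynomials
$(q,z_1,\dots,z_{n-1})$ such that
$$q\mbox{ is monic of degree }e,\qquad \deg z_i<e,\qquad
\textstyle\sum z_i^d\equiv0\mbox{ mod }q,$$
and $y_0=(t^e,0)$. The $e$ equations have order $d$ at $y_0$. Their initial
forms, the coefficients of $\sum z_i^d$ mod $t^e$, are linearly
independent. So $e$ equations are needed, and $c\le e$. It remains to bound
the embedding dimension.

Let $Y'$ be any model, so that $D^a\times Y_{y_0}\simeq D^b\times Y'$. Each
vector of $TD^b$ defines a line in $D^b$, hence a $k[[s]]$-point
$\tau=(*,q,z)$ of $\BA^a\times Y$. Over $F=k((s))$, translation in $D^b$
identifies the infinitesimal neighborhoods of $\tau$ with those of the base
point. Therefore our equations have order $d$ at $\tau$. In particular the
terms of degree $d-1$ in $w$ of $\sum(z_i+w_i)^d$ mod $q$ vanish, which
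means that $z=0$. The initial forms at $\tau$ are then the coordinates of
$\sum w_i^d\in F[t]/q$. Their differentials all vanish at an $F$-rational
tangent vector if and only if all $w_i^{d-1}=0$, i.e., all $w_i$ are
nilpotent. Such vectors form a subspace of codimension
$(n-1)\dim_F(F[t]/q)_{\rm red}$, while at the base point this codimension
is $n-1$. Hence $q=(t-\alpha)^e$ with $\alpha\in F$, and then
$\alpha\in sk[[s]]$. The derivative of $q$ at $s=0$ is thus a multiple of
$et^{e-1}$. So $b\le a+1$, and $b\le a$ if $e=0$ in $k$. This gives
$\dim TY'=ne+a-b\ge N$.

\head{Proof of Theorem \ref{main}(i).}
The idea is to move the arc in as many directions as possible and to take a
transversal slice. By a {\it motion} of a germ $M$ with base point
$\gamma_0$ we mean a morphism $G\times M\to M$,
$(g,\gamma)\mapsto g\gamma$, where $G=D^r$, $r\le\infty$, such that
$0\gamma=\gamma$ and each $g\in G(A)$ acts bijectively on $M(A)$. It need
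not be a group action. Its {\it velocity} is the differential $v:TG\to TM$
of $g\mapsto g\gamma_0$. Motions can be composed, and then their velocities
add.

\begin{lemma}\label{slice}
Suppose given a motion and a morphism $\rho:M\to D^r$ such that
$d\rho\circ v$ is bijective. Then $G\times\rho^{-1}(0)\to M$ is an
isomorphism.
\end{lemma}

\noindent{\bf Proof.}
For $\gamma\in M(A)$ we need exactly one $g\in G(A)$ with
$\rho(g^{-1}\gamma)=0$. By induction there is exactly one modulo the last
nonzero power $I$ of $\fm$. Lift it to $g\in G(A)$. Then
$\rho(g^{-1}\gamma)\in D^r(k\oplus I)$, and changing $g$ by
$h\in G(k\oplus I)$ changes this element by $-d\rho(v(h))$. So exactly one
lift works.\done

\begin{lemma}\label{cancel}
Let $Y_1,Y_2$ be Noetherian germs with
$D^\infty\times Y_1\simeq D^\infty\times Y_2$.

{\rm (a)} $D^{a_1}\times Y_1\simeq D^{a_2}\times Y_2$ for some finite
$a_1,a_2$.

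{\rm (b)} Suppose that $Y_2$ is a formal neighborhood in a scheme of finite
type. Let $r=\dim TY_1$, and let $\nu$ be the number of equations of $Y_1$.
Then $Y_1$ is the formal neighborhood of $0$ in a subscheme of $\BA^r$
defined by $\nu$ polynomials.
\end{lemma}

\noindent{\bf Proof.}
(a) Call the common product $M$. Let $V\subset TM$ be the intersection of
the tangent spaces of the two factors $D^\infty$, and choose
$\rho:M\to\hat V$ with $d\rho|_V={\rm id}$. For $i=1,2$ we can write
$M=\hat V\times D^{a_i}\times Y_i$. Lemma~\ref{slice}, applied to the
translations of $\hat V$, identifies $\rho^{-1}(0)$ with
$D^{a_i}\times Y_i$.

(b) Apply Lemma~\ref{slice} to the translations of $D^{a_1}$ in
$D^{a_1}\times Y_1\simeq D^{a_2}\times Y_2$, with $\rho$ given by algebraic
functions. We get $Y_1\simeq U_u$ with $U$ affine of finite type. Unless
$Y_1=D^r$, we can assume that $\dim U<r$. Choose a finite morphism
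$(g_1,\dots,g_{r-1}):U\to\BA^{r-1}$ taking $u$ to $0$, and functions
$\lambda_1,\dots,\lambda_r$ generating the maximal ideal $\fm_u$ of
$\cO_{U,u}$. The $\lambda_i$ are integral over $k[g_1,\dots,g_{r-1}]$. So
by the valuative criterion the functions $h_i=g_i^\kappa+\lambda_i$, $i<r$,
still define a finite morphism if $\kappa$ is large. Choose
$h_r\equiv\lambda_r$ mod $\fm_u^2$ which is nonzero at their common zeros
other than $u$. Then $h:U\to\BA^r$ is finite, and its fiber over $0$ is the
reduced point $u$. So $h$ is a closed embedding over a neighborhood of $0$.
The ideal of the image has $\nu$ generators at $0$, since this is true
after completion.\done

By this lemma it is enough to prove each bound of Theorem~\ref{main} for
some Noetherian germ $Y_1$ such that
$M:=\cL(X)_{\gamma_0}\simeq D^\infty\times Y_1$. A model of least
embedding dimension then satisfies all of them.

We may take $X$ closed in $\BA^{n+l}$. Suppose that two closed subschemes
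$X_1\subset X_2$ of $\BA^{n+l}$ contain the arc and coincide near the image
of its generic point. Then the ideal of $X_1$ in $X_2$ is killed by a
function $g$ with $g(\gamma_0)\ne0$. For any deformation $\gamma$ of
$\gamma_0$ the series $g(\gamma)$ is invertible in $A((t))$, so $X_1$ and
$X_2$ give the same $M$. Thus we can replace $X$ by its reduced component
containing the arc. This does not increase $e$, and our bounds are
nondecreasing in $e$. So from now on $X$ is integral.

Among the generators of the ideal of $X$ choose $f=(f_1,\dots,f_l)$, and
name the coordinates $x_1,\dots,x_n,y_1,\dots,y_l$, in such a way that
$Q=\det\frac{\partial f}{\partial y}$ has order $e$ along
$\gamma_0=(x^0(t),y^0(t))$. The scheme $X'=\{f=0\}$ coincides with $X$ near
the image of the generic point of the arc, so it gives the same $M$. Let
$J\subset\cO(X)$ be the ideal of maximal minors of the Jacobian matrix
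$df$. Its elements have order at least $e$ along $\gamma_0$. So by Cramer's
rule the $x$-components identify
$$T:=TM=\ker\bigl(df(\gamma_0):k[[t]]^{n+l}\to k[[t]]^l\bigr)$$
with $k[[t]]^n$.

Let $s=(s_1,\dots,s_n)$. A {\it flow} on $X$ is a $k$-algebra homomorphism
$\Phi:\cO(X)\to\cO(X)[[s]]$ equal to the identity modulo $s$. Given
$\gamma\in X(A[[t]])$, we can substitute for the $s_i$ any elements of the
maximal ideal of $A[[t]]$ and get a new point $\Phi_s\gamma\in X(A[[t]])$.
The map $\Phi_s$ is bijective because $\Phi$ extends to a
$k[[s]]$-automorphism of $\cO(X)[[s]]$. Taking $s\in\fm[[t]]^n$ we obtain a
motion of $M$.

\begin{lemma}\label{flow}
There is a flow such that $\Phi(x)\equiv x+Qs$ mod $(s)^2$ and all
coefficients of $\Phi(x)-x$ and $\Phi(y)-y$ lie in $J$. The velocity of the
corresponding motion is a bijection onto $t^eT$.
\end{lemma}

\noindent{\bf Proof.}
We look for $\phi\in J[[s]]^{n+l}$ without constant term such that
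$f((x,y)+\phi)=0$. Cramer's rule gives a linear term which has coefficients
in $J$, is killed by $df$, and has $x$-component $Qs$. Suppose that $\phi$
has degree $<r$ and solves the equation modulo $(s)^r$, $r\ge2$. The terms
of degree $r$ in $f((x,y)+\phi)$ are at least quadratic in $\phi$, so their
coefficients lie in $J^2$. Since the image of $df$ contains $J\cO(X)^l$, we
have $J^2\cO(X)^l\subset df(J\cO(X)^{n+l})$. So these terms can be removed
by a correction of degree $r$ with coefficients in $J$.

We get a homomorphism from $\cO(X')$ to the domain $\cO(X)[[s]]$. It kills
the ideal of $X$, because this ideal is annihilated by a function which is
nonzero on $X$. The velocity is multiplication by $Q(\gamma_0)$.\done

For a finite-dimensional subspace $W\subset T$, let $M_W\subset M$ consist
of the deformations with $x(t)-x^0(t)\in W\otimes\fm$. Its tangent space is
$W$, so $M_W$ is a closed formal subscheme of $\hat W$.

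\begin{lemma}\label{model}
Let $T=V\oplus W$, where $V\supset t^eT$ is spanned by vectors lying in the
images of velocities of motions. Then $M\simeq D^\infty\times M_W$, and
$M_W$ is defined in $\hat W$ by at most $e$ equations.
\end{lemma}

\noindent{\bf Proof.}
Composing the motion of Lemma~\ref{flow} with finitely many one-parameter
motions, we get a motion whose velocity is a bijection onto $V$. Apply
Lemma~\ref{slice}, with $\rho$ the projection of $x(t)-x^0(t)$ to $\hat V$.

Write $\hat W=\Spf R$ and $M_W=\Spf R/\fa$, and let $\fn\subset R$ be the
maximal ideal. Put $A=R/(\fn\fa+\fn^j)$ and $I=\fa A$. For large $j$ we
have $I=\fa/\fn\fa$ by the Artin -- Rees lemma. Let $x(t)\in A[[t]]^n$ be
the tautological element of $x^0+W\otimes\fm$, and let $y(t)$ be any lift
of the solution which exists over $A/I$. Then
$f(x(t),y(t))\in I\otimes k[[t]]^l$. By changing the lift we can add to it
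any element of $I\otimes\frac{\partial f}{\partial y}(\gamma_0)k[[t]]^l$.
The cokernel of $\frac{\partial f}{\partial y}(\gamma_0)$ has dimension
$e$, so a solution exists over $A/I'$ for some subspace $I'\subset I$ with
$\dim I'\le e$. Then $\fa$ maps to zero in $A/I'$, i.e., $I=I'$.\done

Another motion of $M$ is the change of parameter
$\gamma(t)\mapsto\gamma(t+g(t))$, $g\in\fm[[t]]$. The image of its velocity
is $k[[t]]\gamma_0'$, where $\gamma_0'=d\gamma_0/dt$. Taking
$V=t^eT+k[[t]]\gamma_0'$ we get a model of embedding dimension
\begin{equation}\label{edim}
(n-1)e+\min(e,\ord\gamma_0').
\end{equation}
If $e\ne0$ in $k$, then the derivative of $Q(\gamma_0(t))$ has order $e-1$,
whence $\ord\gamma_0'\le e-1$. So (\ref{edim}) is at most $N$ in all
cases.\done

\head{Proof of Theorem \ref{main}(ii).}
We keep the above notation. We will need to perturb the arc, which the
following lemma allows us to do. It holds over any field.

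\begin{lemma}\label{jet}
Let $\kappa>e$, and let $x^1\in k[[t]]^n$ be congruent to $x^0$ modulo
$t^\kappa$. There is a unique arc $\gamma_1\equiv\gamma_0$ mod $t^\kappa$
in $X$ with $x$-component $x^1$, and
$\cL(X)_{\gamma_1}\simeq\cL(X)_{\gamma_0}$. So $\cL(X)_{\gamma_0}$ depends
only on $\gamma_0$ mod $t^{e+1}$.
\end{lemma}

\noindent{\bf Proof.}
Use the flow of Lemma~\ref{flow}. After division by $Q(\gamma_0)$, the
equation $x(\Phi_s\gamma_0)=x^1$ becomes
$s+O(s^2)=(x^1-x^0)/Q(\gamma_0)$, with coefficients in $k[[t]]$. It has a
solution $s\in t^{\kappa-e}k[[t]]^n$. Put $\gamma_1=\Phi_s\gamma_0$. Then
$\Phi_s$ is the required isomorphism. If two such arcs differ by
$\eta\ne0$ in the $y$-components, Taylor's formula for $f$ gives
$e+\ord\eta\ge2\ord\eta$, which contradicts $\ord\eta>e$.\done

\noindent
(One cannot replace $t^{e+1}$ by $t^e$. In the example, the models of the
arcs $x=t^e$ and $x=t^{e+1}$ have different numbers of equations.)

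Now let $k$ be perfect and $n\ge2$. We can assume that $e\ge1$ and
$\gamma_0(0)=0$. Let $m=\ord\gamma_0$ be the multiplicity of the arc. Since
$Q(0)=0$, we have $m\le e$. The model found above has dimension
$$(n-1)e+\min(e,\ord\gamma_0')-c\le N-c.$$
If $c\ge p$ we are done. If $m\le c<p$, then $\ord\gamma_0'=m-1$, so the
dimension is at most $(n-1)e-1\le N-e$ and we are done again. The remaining
case is $c<\min(m,p)$, and it is covered by the next two lemmas. Let $Z$ be
the normalization of $X$, let $\tilde\gamma$ be the lift of $\gamma_0$ to
$Z$, and put $z=\tilde\gamma(0)$.

\begin{lemma}\label{key}
If $c<\min(m,p)$, then $Z$ is smooth at $z$.
\end{lemma}

\begin{lemma}\label{smooth}
If $Z$ is smooth at $z$ and $c<p$, then $\gamma_0$ has a model of dimension
at most $(n-1)e-1$.
\end{lemma}

The smooth locus of $X$ has a $k((t))$-point, so $X$ is geometrically
integral. Extending $k$ does not change $c$, and it commutes with
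normalization because $k$ is perfect. Over an algebraically closed field we
can choose the linear coordinates generically. Then $Q$ still has order
$e$, and $x:X\to\BA^n$ is finite and generically \'etale.

\head{Proof of Lemma \ref{key}.}
We assume that $k$ is algebraically closed and uncountable, and that
$x:Z\to\BA^n$ is finite. The idea is that since $c<m$, some deformation of
the arc sweeps out a disk in $Z$ which contains all the ramification over a
line in $\BA^n$. This forces $Z$ to be a family of disks.

Put $P=k[[x_1,\dots,x_n]]$ and $B=\hat\cO_{Z,z}$. Then $B$ is a normal
domain, finite over $P$ of some rank $\mu$. Choose $w\in B$ generating the
extension of fraction fields. Let $\chi(x,\xi)\in P[\xi]$ be its minimal
polynomial, and let $g\in P$ be the product of the distinct prime factors
of the discriminant of $\chi$. Then $B[1/g]=P[1/g][w]$ is \'etale over $P$.
We can assume that $g$ is not a unit. Let $K$ be the completion of an
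algebraic closure of $k((t))$.

\step{Step 1. Choice of a direction.}
Let $x\in t^mk[[t]]^n$ and $g(x)\ne0$. The polynomial $\chi(x+v,\xi)$
splits into linear factors over $K[[v_1,\dots,v_n]]$. No proper subproduct
has all its coefficients convergent on the closed polydisk $|v|\le|t|^m$.
Indeed, otherwise we could translate by $-x$ and get a factorization of
$\chi(v,\xi)$ over $K[[v]]$. This is impossible because $B\otimes_PK[[v]]$,
being a completed local ring of the normal variety $Z\otimes K$, is a
domain.

If $H$ is a homogeneous polynomial over $K$, then for $\ell\in k^n$ outside
a hypersurface $|H(\ell)|$ is the largest absolute value of a coefficient
of $H$. Apply this to the homogeneous components of the coefficients of all
the subproducts. We see that for $\ell$ outside a countable union of
hypersurfaces,
\begin{equation}\label{irr}
\chi(x+a\ell,\xi)\mbox{ is irreducible over }\cO\{|a|\le|t|^m\},
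\end{equation}
where $\cO\{\dots\}$ is the ring of power series over $K$ converging on the
given disk.

Fix a large $\kappa$ and a countable Zariski dense set
$\Lambda\subset k^n$. Put $x^\lambda=x^0+t^\kappa\lambda$ for
$\lambda\in\Lambda$. A nonzero element of $P$ vanishes at $x^\lambda$ only
for $\lambda$ in a proper closed subset of $k^n$. So we can assume that all
$g(x^\lambda)\ne0$. By Lemma~\ref{jet}, $x^\lambda$ comes from an arc in
$X$ with the same $e$ and $c$. As $\kappa$ is large, the lift of this arc
to $Z$ passes through $z$.

Choose $\ell$ such that (\ref{irr}) holds for all the $x^\lambda$, the
initial form of $g$ is nonzero at $\ell$, and the derivative of $g$ along
$\ell$ is prime to $g$. The second condition implies that
\begin{equation}\label{branch}
g(x^\lambda+a\ell)\ne0\quad\mbox{for }a\in K,\ |t|^m<|a|<1.
\end{equation}
In Steps 2 and 3, $x$ is any one of the $x^\lambda$.

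\step{Step 2. A disk in $Z$.}
Apply Lemma~\ref{model} to the arc over $x$, taking for $W$ the vectors of
polynomials of degree $<e$. The germ $M_W$ has codimension $c$ in $\hat W$,
and $c<e$. So its intersection with the $(c+1)$-dimensional subspace
$\{a(t)\ell:\deg a\le c\}$ has a nonconstant $k[[s]]$-point. This is a
morphism $\Spec k[[s,t]]\to X$ with $x$-component $x(t)+a(s,t)\ell$, where
$$a\ne0,\qquad a(0,t)=0,\qquad \deg_ta\le c.$$
It lifts to $Z$, because $k[[s,t]]$ is normal and the generic point goes to
the smooth locus. So we have a local homomorphism $B\to k[[s,t]]$.

Write $a=t^jb$ with $b(s,0)\ne0$. Then $j\le c<m$, and $k[[s,t]]$ is finite
over $k[[b,t]]$. Let $S\subset k[[s,t]]$ be the normalization of
$k[[b,t]][w]$. It has rank at most $\mu$ over $k[[b,t]]$, and it is \'etale
over $k[[b,t]]$ wherever $g(x+a\ell)\ne0$.

Let $u\in S$ be the norm of $s$. We claim that $S=k[[u,t]]$. By normality
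$tS=S\cap tk[[s,t]]$, so $S/tS\subset k[[s]]$. The discrete valuation ring
$k[[s,t]]_{(t)}$ is finite and free over $S_{(t)}$. So $u$ mod $t$ is the
norm of $s$ from $k((s))$ to the fraction field of $S/tS$. Since $k$ is
algebraically closed, this norm is a uniformizer. Hence $S/tS=k[[u]]$,
which proves the claim.

From now on we regard $a$ and $b$ as series in $u$ over $k[[t]]$. Since $s$
divides $u$, they vanish at $u=0$. Put $a_u=\partial a/\partial u$. We have
$a_u(0)\ne0$ because $g(x)\ne0$. So the first nonzero coefficient of $a$ as
a series in $s$ is divisible by $a_u(0)$. This coefficient is a polynomial
in $t$ of degree at most $c$, whence
\begin{equation}\label{der}
|a_u(0)|\ge|t|^c>|t|^m .
\end{equation}

\step{Step 3. The degree and the ramification of the disk.}
As $\sigma$ goes from $0$ to $1$, the maximum of $|a|$ on the disk
$|u|\le\sigma$ increases from $0$ to $|t|^j$. Fix $\sigma<1$ for which it
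equals $|t|^m$. Then $\cO\{|u|\le\sigma\}$ is finite over
$\cO\{|a|\le|t|^m\}$, and its rank is the number of zeros of $a$ in the
disk $|u|\le\sigma$. It contains $w$, so by (\ref{irr}) this rank is at
least $\mu$. On the other hand, the number of zeros of $a$ in the open disk
$|u|<1$ is the rank of $S$ over $k[[b,t]]$, which is at most $\mu$.

So both numbers equal $\mu$. Therefore $\cO\{|u|\le\sigma\}$ is the
normalization of $\cO\{|a|\le|t|^m\}[\xi]/(\chi)$, and $b$ is a unit times
a monic polynomial in $u$ of degree $\mu$ with all its roots in the disk
$|u|\le\sigma$. Hence
$$|t|^m=|t|^j\sigma^\mu,\qquad |a_u(0)|\le|t|^j\sigma^{\mu-1}.$$
Put $\theta=(m-j)/\mu$. Comparing with (\ref{der}) we get
$c\ge j+(\mu-1)\theta=m-\theta$. Since $c\le m-1$, it follows that
$\theta\ge1$, and so
\begin{equation}\label{mu}
j+\mu-1\le c<p.
\end{equation}

If $\sigma<|u|<1$ then $|a|>|t|^m$, so $a_u\ne0$ by (\ref{branch}). Thus if
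$a_u$ has $\nu$ zeros in the open unit disk, then
$|a_u(0)|\le|t|^j\sigma^\nu$. By (\ref{der}) this gives $\nu<\mu$.

Suppose that $\mu=p$. Then $j=0$ by (\ref{mu}). Since $g(a\ell)\ne0$ in
$k[[a]]$, the ring $S$ is \'etale over $k[[a,t]]$ at the generic point of
$t=0$, so $a_u\not\equiv0$ mod $t$. But $a$ mod $t$ has order $p$ in $u$,
so its derivative has order at least $p$. Then $\nu\ge\mu$, a
contradiction. Therefore $\mu<p$, and consequently $\nu=\mu-1$.

\step{Step 4. A family of rational curves.}
Change the coordinates linearly so that $\ell=(1,0,\dots,0)$, and put
$R=k[[x_2,\dots,x_n]]$. By the choice of $\ell$, the scheme
$\Delta=\Spec P/(g)$ is finite and generically \'etale over $R$. We regard
it as a closed subscheme of $\BP^1_R$, with coordinate $x_1$.

The element $g$ is invertible in $k((x_1))[[x_2,\dots,x_n]]$, so $B$
becomes \'etale over this ring. As $\mu<p$, it becomes a product of $r$
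Kummer extensions $\zeta^{\mu_i}=x_1$, where $\mu_1+\dots+\mu_r=\mu$.
Modulo each power of the maximal ideal of $R$, glue $\Spec B$ to the
coverings of $\BP^1\setminus\{0\}$ given by the same equations (formal
gluing, \cite[Tag 05E5]{St}). Grothendieck's existence theorem then gives a
finite morphism $\bar Z\to\BP^1_R$. Over the point $0$ of the closed fiber
there is one point of $\bar Z$, with completed local ring $B$. At the other
closed points the completed local rings are those of the Kummer coverings.
So $\bar Z$ is normal and connected, and it is \'etale over the complement
of $\Delta\cup\infty$. The reduced preimage of $\infty$ consists of $r$
sections, along which $\bar Z$ is smooth over $R$.

The generic fiber of $\bar Z$ over $R$ is a regular curve. The residue
fields of its ramification points are separable over the fraction field of
$R$, because $\Delta$ is generically \'etale and $\mu<p$. So this curve is
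smooth. It is connected and has a rational point, so it is geometrically
connected. Hence over a dense open $U\subset\Spec R$ the fibers are smooth
geometrically connected curves of a fixed genus $h$.

Choose $\lambda\in\Lambda$ such that the last $n-1$ coordinates of
$x^\lambda$ define a $K$-point of $U$, and consider the fiber over this
point. By (\ref{branch}) its finite branch points lie in the disk
$|a|\le|t|^m$. Being normal, it coincides over this disk with the covering
$|u|\le\sigma$ of Step 3. So the Hurwitz formula gives
$$2h-2=-2\mu+(\mu-1)+(\mu-r).$$
Therefore $r=1$ and $h=0$.

\step{Step 5. The family is trivial.}
Each component of a geometric fiber of $\bar Z$ is a curve mapping onto
$\BP^1$. So it passes through the unique point over $\infty$, where the
fiber is smooth. Thus all geometric fibers are irreducible and generically
reduced. If ${\mathfrak p}\subset R$ is a prime of height $1$, then
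$\bar Z\otimes R_{\mathfrak p}$ is flat over $R_{\mathfrak p}$, and by
normality its closed fiber has no embedded points. This fiber is then
geometrically integral of arithmetic genus $0$. Since there is a section,
$\bar Z\otimes R_{\mathfrak p}\simeq\BP^1_{R_{\mathfrak p}}$.

The completion of $\bar Z$ along the section at infinity has the ring
$R[[\zeta^{-1}]]$. On the generic fiber there is a unique function $\psi$
which is regular off this section and has the expansion
$\zeta+O(\zeta^{-1})$. Such a function also exists over each
$R_{\mathfrak p}$, so $\psi$ has no vertical polar divisors. By normality
$\psi$ defines an $R$-morphism $\bar Z\to\BP^1_R$. It is birational and
nonconstant on every fiber. So it is finite, hence an isomorphism. Thus $B$
is regular.\done

\head{Proof of Lemma \ref{smooth}.}
Let $T'\subset T$ be the tangent space of the smooth germ
$\cL(Z)_{\tilde\gamma}$, and put $c'=\dim T/T'$. Then $c'$ is the order
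along $\tilde\gamma$ of the Jacobian determinant $\delta\in\cO_{Z,z}$ of
$x:Z\to\BA^n$.

We claim that there is $h\in\cO(X)$ such that $h\cO(Z)\subset\cO(X)$ and
$\ord h(\gamma_0)\le e-c'$. The conductor commutes with extensions of $k$,
so to prove this we can assume that $x:X\to\BA^n$ is finite. Write
$f(x,y)-f(x,\tilde y)=C\cdot(y-\tilde y)$, where $C$ is a matrix of
polynomials in $x,y,\tilde y$. The element
$\det C=\sum b_i\otimes b_i'$ of $\cO(X)\otimes_{k[x]}\cO(X)$ is killed by
the ideal of the diagonal and restricts to $Q$ on the diagonal. Therefore
$$Q\beta=\sum b_i\,{\rm Tr}_{k(X)/k(x)}(b_i'\beta)
\quad\mbox{for all }\beta\in k(X).$$
So $Q$ multiplies the inverse different of $\cO(Z)$ over $k[x]$ into
$\cO(X)$. At the smooth point $z$ the inverse different is generated by
$\delta^{-1}$. Take an element $\beta$ of it which generates it at $z$, and
put $h=Q\beta$. This proves the claim.

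Apply Lemma~\ref{flow} to $Z$ and $\tilde\gamma$, for which $e=0$, and
replace $s$ by $hs$ in the resulting flow. The new flow takes $\cO(X)$ to
$\cO(X)[[s]]$. So it defines a motion of $M$, and the image of its velocity
is $h(\gamma_0)T'\supset t^{e-c'}T'\supset t^eT$. Hence Lemma~\ref{model}
applies to
$$V=t^{e-c'}T'+k[[t]]\gamma_0'\subset T'$$
and any complement $W$.

The preimage of $M_W$ in $\cL(Z)_{\tilde\gamma}$ is smooth with tangent
space $T'\cap W$, because $T'+W=T$. Its map to $M_W$ is injective on
tangent spaces, so it is a closed embedding. Every $\bar k[[s]]$-point of
$M_W$ lies in the image, because the corresponding morphism
$\Spec\bar k[[s,t]]\to X$ lifts to $Z$. So
$$\dim M_W=\dim(T'\cap W)=\dim T'/V,$$
and $c=c'$.

If $c=0$, then $M_W$ is smooth and a point is a model. Otherwise $0<c<p$,
so the derivative of $\delta(\tilde\gamma(t))$ has order $c-1$. Then
$\gamma_0'\notin t^cT'$, and since $n\ge2$ we get
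$$\dim T'/V\le(n-1)(e-c)+c-1\le(n-1)e-1.$$
This proves the lemma and completes the proof of Theorem~\ref{main}.\done

\head{Proof of Proposition \ref{hens}.}
Suppose that $S$ exists. We can assume that all the schemes are affine. Let
$\tau$ be the $k[[s]]$-point of $\cL(X)$ given by $\gamma_0(s+t)$. By
formal smoothness it lifts to $S$, and $\tau^*\Omega_{\cL(X)}$ is a direct
summand of the pullback of $\Omega_S$. Since $S$ is formally smooth over a
scheme of finite type, this pullback is the sum of a finitely generated
$k[[s]]$-module and a projective one. So $\tau^*\Omega_{\cL(X)}$ has no
nonzero divisible submodule.

On the other hand, for any $k[[s]]$-module $E$ the definition of $\cL(X)$
gives
$$\Hom_{k[[s]]}(\tau^*\Omega_{\cL(X)},E)=
\Hom_{k[[t]]}(\gamma_0^*\Omega_X,E[[t]]),$$
where $k[[t]]$ acts on $E[[t]]$ through $t\mapsto s+t$. With the same
action, it follows that
$$\tau^*\Omega_{\cL(X)}=\gamma_0^*\Omega_X\otimes_{k[[t]]}
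\bigl(k[[s,t]][t^{-1}]/k[[s,t]]\bigr),$$
which is a case of the formula of de Fernex and Docampo \cite{FD}. As
$e>0$, the module $\gamma_0^*\Omega_X$ has a summand $k[[t]]/(t^i)$ with
$i>0$. It contributes $L[t^{-1}]/L$, where $L=k[[s,t]]/(s+t)^i$. But $L$ is
free of rank $i$ over $k[[s]]$, and $L[t^{-1}]=L[s^{-1}]$. So this
contribution is $(k((s))/k[[s]])^i$, which is divisible.\done

\head{Remark.}
The use of flows and slices comes from \cite{GK}, where it is carried out
in characteristic $0$ with an unspecified large order of truncation. The
same paper has Lemma~\ref{jet} for sufficiently large $\kappa$. The
embedding of $M$ into the arcs of $\BA^n$ appears in \cite{GK} and
\cite{CFD}, and the inequality $c\le e$, which Lemma~\ref{model} refines,
is due to \cite{CFD}. The hypersurfaces of our example are of the kind
considered in \cite{GK} and \cite{Dr}.

Lemma~\ref{slice} is a form of the Zariski -- Lipman -- Nagata criterion
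for a smooth factor. Chiu and Hauser \cite{CH} apply this criterion to
translations of the parameter $t$. Lemma~\ref{cancel}(a) is known, see
\cite{BNS} and the cancellation theorem of Gabber in \cite{BS1}.
Lemma~\ref{flow} is a version with several parameters of the integrability
of derivations with values in the Jacobian ideal, for which see \cite{Na}
and \cite[Theorem 5.1]{BT}.

Bourqui and Sebag \cite{BS2} proved that $c=0$ if and only if the arc lies
on a smooth formal branch. Lemma~\ref{key} makes this quantitative: if $X$
is a normal variety over a perfect field and $\gamma_0(0)$ is singular,
then $c\ge\min(m,p)$. In its proof, Step 1 imitates Hartogs' theorem on
power series converging along lines. The norm in Step 2 is the device used
by Samuel \cite{Sa} for quotients of a formal disk by a finite group. The
construction of $h$ in Lemma~\ref{smooth} is the classical comparison of
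the K\"ahler, Noether and Dedekind differents.

\end{document}
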